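\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}

\newcommand{\calH}{\mathcal{H}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\Comp}{\mathbb{C}}
\newcommand{\Integer}{\mathbb{Z}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\sfU}{\mathsf{U}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title[$Q$-operators from uniqueness]
{$Q$-operators for higher spin eight vertex models\\
from a uniqueness property of the $TQ$-relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Takebe's theorem on the $Q$-operator of the
higher spin eight vertex models and of the sum rule for the Bethe roots.
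All commutation relations follow from one uniqueness lemma, proved by
looking at a zero of a Wronskian. We also show that the non-degeneracy
assumed in the theorem fails for the original column vectors when the
spin is at least $1$, and we remove this assumption.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

In Baxter's solution of the eight vertex model \cite{bax:72}, the
eigenvalues of the transfer matrix $T(u)$ are read off from an auxiliary
commuting family $Q(u)$, tied to $T(u)$ by the \emph{$TQ$-relation}
\[
 T(u)Q(u)=Q(u)T(u)=h_-(u)Q(u-2\eta)+h_+(u)Q(u+2\eta).
\]
For an even number of sites, Baxter (\cite{bax:73}, \cite[\S10.5]{bax:82})
obtained $Q(u)$ as $Q_R(u)Q_R(u_0)^{-1}$, where the columns of $Q_R(u)$
are explicit product vectors and the inverse is assumed to exist. The
hard part is to show that $Q(u)$ commutes with $T(v)$ and $Q(v)$. For
this he introduced a second matrix $Q_L(u)$ and proved the exchange
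relation $Q_L(u)Q_R(v)=Q_L(v)Q_R(u)$.

Takebe \cite{tak:16} extended this construction to the models of
\cite{tak:92}, \cite{tak:95}, which are built on the spin $l$
representation of the Sklyanin algebra, and deduced the sum rule for the
Bethe roots. There $Q_L$ is an adjoint of $Q_R$ with respect to
Sklyanin's invariant integral. The exchange relation rests on Rosengren's
biorthogonality theorem \cite{ros:04}, on elliptic $6j$-symbols
\cite{ros:07} and on a combinatorial argument of Baxter. The sequel
\cite{tak:18}, for rational $\eta$, also goes through the exchange
relation. So does Zabrodin's construction for infinite-dimensional
representations \cite{zab:00}, which uses the elliptic Bailey
transformation.

Our purpose is to prove the theorem of \cite{tak:16} without $Q_L$, and
hence without any of these tools. The argument is as follows.
\begin{itemize}
\item For small irrational $\eta$, the scalar $TQ$-relation has, up to a
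 factor, at most one solution in each of the relevant spaces of theta
 functions. Otherwise the limit $\eta\to0$ would give two theta functions
 whose Wronskian has a zero of impossibly high order.
\item Hence a vector-valued solution is determined by its value at $u_0$,
 and every operator which maps solutions to solutions commutes with
 $Q(u)$.
\item The commutation relations are analytic in $\eta$, so they hold
 wherever $Q(u)$ is defined.
\end{itemize}
The proof applies to complex $\eta$ and $\tau$, and also to an odd number
of sites when $l$ is an integer.

We use a larger family of columns than \cite{tak:16}. This costs nothing
in the proof, and it turns out to be necessary: for $l\ge1$ the matrix
$Q_R(u)$ of \cite{tak:16} is never invertible. With the larger family we
prove invertibility for generic $\eta$, and we obtain a $Q$-operator, with
no assumption, on the whole parameter range of \cite{tak:16}.

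Several ingredients are borrowed. The local computation in
\S\ref{subsec:QR} is Baxter's pair propagation through a vertex, done with
the factorised $L$-operator as in \cite{zab:00}. The local vectors are, up
to parametrisation, the intertwining vectors of \cite{tak:95} and
\cite{ros:07}. The discrete Wronskian and its first order equation are
standard \cite{klwz:97}, \cite{pro-str:99}, and solution spaces of the
$TQ$-relation were used to study the XXX chain in \cite{mtv:09}. The
passage from $Q(u)$ to the sum rule is Baxter's. What we believe to be new
is Lemma~\ref{lem:unique}, its use in place of $Q_L$, and the results of
\S\ref{sec:nondeg}.

The model and the theorem are stated in \S\ref{sec:model}. The theorem is
proved in \S\ref{sec:construction} and the sum rule in
\S\ref{sec:eig-val}. Non-degeneracy is treated in \S\ref{sec:nondeg},
which the earlier sections do not use. Some comments follow in
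\S\ref{sec:conclusion}, and Appendix~\ref{app:sklyanin} lists the facts
about the Sklyanin algebra that we quote.

\subsection*{Notations}
Our normalisations agree with those of \cite{tak:16}.
\begin{itemize}
\item $N\ge1$ is the number of sites and $l\in\frac12\Integer_{>0}$ is the
 spin. We assume that $M:=Nl$ is an integer, as it is for every even $N$.
\item The modulus $\tau$, $\operatorname{Im}\tau>0$, is fixed, and
 $\eta\in\Comp$. (In \cite{tak:16}, $N$ is even, $\tau\in i\Real_{>0}$,
 and $\eta$ is real with $|\eta|\le\frac1{2(2l+1)}$.)
\item $\theta_{ab}(z,\tau)=\sum_{n\in\Integer+a/2}
 e^{\pi in^2\tau+2\pi in(z+b/2)}$. An omitted modulus is $\tau$.
\item $[z]:=\theta_{11}(z)$ and $[a\pm b]:=[a+b][a-b]$. The function $[z]$
 is odd, its zeros are simple and form the lattice
 $\Integer+\tau\Integer$, and
 \begin{equation}\label{theta-period}
 [z+1]=-[z],\qquad [z+\tau]=-e^{-\pi i(2z+\tau)}[z].
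 \end{equation}
\item $\sigma^0$ is the $2\times2$ unit matrix and
 $\sigma^1,\sigma^2,\sigma^3$ are the Pauli matrices.
\end{itemize}

\section{Definition of the model and the $Q$-operator}
\label{sec:model}

Each site carries the $(2l+1)$-dimensional space $V$ of entire functions
with
\[
 f(z+1)=f(-z)=f(z),\qquad f(z+\tau)=e^{-4l\pi i(2z+\tau)}f(z).
\]
We regard $\calH:=V^{\otimes N}$ as a space of functions of
$z_N,\dots,z_1$. The $L$-operator is the $2\times2$ matrix with entries in
$\End V$ given by
\begin{equation}\label{def:L}
 (L(u)f)(z)=\frac{G(z)-G(-z)}{[2z]},\qquad
 G(z):=A(u;z-l\eta)\,f(z+\eta),
\end{equation}
where
\[
\begin{split}
 A(u;y):={}&\theta_{11}(u)\theta_{11}(2y)\,\sigma^0
 +\theta_{10}(u)\theta_{10}(2y)\,\sigma^1\\
 &+i\theta_{00}(u)\theta_{00}(2y)\,\sigma^2
 +\theta_{01}(u)\theta_{01}(2y)\,\sigma^3 .
\end{split}
\]
With $L_j(u)$ acting on $z_j$, the transfer matrix is
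$T(u):=\tr L_N(u)\dotsm L_1(u)$. It is entire in $(u,\eta)$. We also need
$\sfU_a:=U_a^{\otimes N}$ ($a=1,3$), where
\[
 (U_1f)(z)=e^{\pi il}f(z+\tfrac12),\qquad
 (U_3f)(z)=e^{\pi il(1+4z+\tau)}f(z+\tfrac\tau2).
\]
The only properties of the model quoted in
\S\S\ref{sec:construction}--\ref{sec:eig-val} are the standard relations
\begin{equation}\label{commuting}
 [T(u),T(v)]=[T(u),\sfU_a]=[\sfU_1,\sfU_3]=0,\qquad \sfU_a^2=1 .
\end{equation}

Put $h_\pm(u):=(2[u\mp2l\eta])^N$. Let $\calS$ be the vector space of
entire functions $X:\Comp\to\calH$ such that
\begin{gather}
 T(u)X(u)=h_-(u)X(u-2\eta)+h_+(u)X(u+2\eta),\label{TX}\\
 \begin{aligned}
 X(u+1)&=(-1)^M\sfU_1X(u),\\
 X(u+\tau)&=(-1)^Me^{-\pi iM(2u+\tau)}\sfU_3X(u).
 \end{aligned}\label{UX}
\end{gather}
A \emph{$Q$-operator} is an entire function $Q:\Comp\to\End\calH$ with
$\det Q\not\equiv0$ which satisfies \eqref{TX} and \eqref{UX} in place of
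$X$, together with
\begin{equation}\label{comm}
 [T(v),Q(u)]=[\sfU_a,Q(u)]=[Q(v),Q(u)]=0\qquad(u,v\in\Comp).
\end{equation}
In particular it satisfies both halves of the $TQ$-relation.

To define the columns of $Q_R$, put
\[
 g_k(u):=\prod_{j=1}^k[u+(2j-k-1)\eta],\qquad
 P_k(z;a):=g_k(a+z)\,g_k(a-z).
\]
The function $P_k$ is even both in $z$ and in $a$. For $x\in\Comp$ and
$m\in\{-l,-l+1,\dots,l\}$ let
\begin{equation}\label{def:phi}
 \phi_{x,m}(u;z):=P_{l+m}\bigl(z;\tfrac u2+x+m\eta\bigr)\,
 P_{l-m}\bigl(z;\tfrac u2-x-m\eta\bigr).
\end{equation}
This is a product of $2l$ factors of the form $p_c(z):=[c\pm z]$, so it
lies in $V$. For a sequence $\vec m=(m_1,\dots,m_N)$ with $\sum_jm_j=0$,
set $x_0=x$ and $x_j=x_{j-1}+2m_j\eta$, so that $x_N=x$, and define
\[
 \Phi(u;x,\vec m):=\prod_{j=1}^N\phi_{x_{j-1},m_j}(u;z_j)\in\calH .
\]
The columns in \cite{tak:16} are those with all $m_j=\pm l$. In the
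notation used there, $m_j=\sigma_jl$ and $x=(\lambda-v)/2$. Thus the
following statement contains the main result of that paper.

\begin{theorem}\label{thm:main}
Let $Q_R(u):\Comp^{\dim\calH}\to\calH$ have as columns any $\dim\calH$
vectors of the form $\Phi(u;x,\vec m)$. If $Q_R(u_0)$ is invertible, then
$Q(u):=Q_R(u)Q_R(u_0)^{-1}$ is a $Q$-operator.
\end{theorem}

\section{Construction of the $Q$-operator}
\label{sec:construction}

The proof of Theorem~\ref{thm:main} has three steps.
\begin{enumerate}
\item The columns of $Q_R$ belong to $\calS$.
\item For small irrational $\eta$ we have $\dim\calS\le\dim\calH$.
\item These two facts force the commutation relations \eqref{comm}.
\end{enumerate}

\subsection{Column vectors of $Q_R$}
\label{subsec:QR}

\begin{lemma}\label{lem:columns}
Each function $u\mapsto\Phi(u;x,\vec m)$ belongs to $\calS$.
\end{lemma}

\begin{proof}
Put $c_0(x)=\theta_{00}(x,\tau/2)$, $c_1(x)=\theta_{01}(x,\tau/2)$ and
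\[
 \psi(x)=\begin{pmatrix}c_0(x)\\-c_1(x)\end{pmatrix},\qquad
 \psi^\perp(x)=\bigl(c_1(x),\,c_0(x)\bigr).
\]
Multiplication of the theta series gives the classical identity
\[
 c_0(x)c_0(y)=\theta_{00}(x+y)\theta_{00}(x-y)
 +\theta_{10}(x+y)\theta_{10}(x-y).
\]
Shifting $x$, $y$ or both by $\frac12$ gives the other three products
$c_i(x)c_j(y)$, and we obtain
\begin{equation}\label{factor}
 A(u;y)=\psi(y-\tfrac u2)\,\psi^\perp(y+\tfrac u2),\qquad
 \psi^\perp(x)\psi(y)=2[x\pm y].
\end{equation}
In particular $\psi(x)\ne0$ and $\psi^\perp(x)\psi(x)=0$. Only the first
term of $A(u;y)$ is odd in $y$, and the others are even, so
\begin{equation}\label{odd}
 A(u;z)-A(u;-z)=2[u][2z]\,\sigma^0 .
\end{equation}

The definition of $g_k$ gives
\begin{equation}\label{g-shift}
 [u-k\eta]\,g_k(u+\eta)=[u+k\eta]\,g_k(u-\eta),
\end{equation}
and hence $[z+a-k\eta]P_k(z+\eta;a)=[z+a+k\eta]P_k(z;a-\eta)$. Apply this
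identity, and the one with $a$ replaced by $-a$, to both factors of
$\phi=\phi_{x,m}$. With $x'=x+2m\eta$ and $w_\pm=\frac u2\pm l\eta$, the
result is
\begin{align*}
 [z+w_-\pm x]\,\phi(u;z+\eta)&=[z+w_+\pm x']\,\phi(u-2\eta;z),\\
 [z-w_+\pm x']\,\phi(u;z+\eta)&=[z-w_-\pm x]\,\phi(u+2\eta;z).
\end{align*}
By \eqref{factor}, the matrix $G$ in \eqref{def:L} for $f=\phi(u;\cdot)$
is $\psi(z-w_+)\psi^\perp(z+w_-)\phi(u;z+\eta)$, and these two identities
give
\begin{align*}
 G(z)\,\psi(x)&=\phi(u-2\eta;z)\,A(u+2l\eta;z)\,\psi(x'),\\
 \psi^\perp(x')\,G(z)&=\phi(u+2\eta;z)\,\psi^\perp(x)\,A(u-2l\eta;z).
\end{align*}
Now take odd parts in $z$ and use \eqref{odd}. The matrix
$B=(L(u)\phi(u;\cdot))(z)$ satisfies
\begin{align*}
 B\,\psi(x)&=2[u+2l\eta]\,\phi(u-2\eta;z)\,\psi(x'),\\
 \psi^\perp(x')\,B&=2[u-2l\eta]\,\phi(u+2\eta;z)\,\psi^\perp(x).
\end{align*}
The $2\times2$ matrix $L_N(u)\dotsm L_1(u)\Phi(u)$ is the product
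$B_N\dotsm B_1$ of such matrices, and $x_N=x_0=x$. It therefore has the
right eigenvector $\psi(x)$ with eigenvalue $h_-(u)\Phi(u-2\eta)$ and the
left eigenvector $\psi^\perp(x)$ with eigenvalue $h_+(u)\Phi(u+2\eta)$.
Since $\psi^\perp(x)\psi(x)=0$, these are its diagonal entries in a basis
starting with $\psi(x)$. Taking the trace gives \eqref{TX}.

Next, by \eqref{theta-period},
\[
 p_c(z+\tfrac12)=-p_{c+1/2}(z),\qquad
 p_c(z+\tfrac\tau2)=-e^{2\pi i(c-z)}p_{c+\tau/2}(z).
\]
The $2l$ parameters $c$ in \eqref{def:phi} add up to $lu+2m(x+m\eta)$.
Hence
\[
 U_1\phi(u)=e^{-\pi il}\phi(u+1),\qquad
 U_3\phi(u)=e^{\pi il(2u+\tau-1)+4\pi im(x+m\eta)}\phi(u+\tau).
\]
Multiplying over the sites gives \eqref{UX}, because
$\sum_jm_j(x_{j-1}+m_j\eta)=x\sum_jm_j+\eta(\sum_jm_j)^2=0$.
\end{proof}

\subsection{Uniqueness of solutions}
\label{subsec:unique}

For $\nu=(\nu_1,\nu_3)\in\{0,1\}^2$ let $\Theta_\nu$ be the space of
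entire functions with
\begin{equation}\label{nuq}
 q(u+1)=(-1)^{M+\nu_1}q(u),\qquad
 q(u+\tau)=(-1)^{M+\nu_3}e^{-\pi iM(2u+\tau)}q(u).
\end{equation}
It is finite-dimensional and does not depend on $\eta$. By the argument
principle, a non-zero element has exactly $M$ zeros modulo
$\Integer+\tau\Integer$, counted with multiplicity. The scalar form of
\eqref{TX} is
\begin{equation}\label{tq}
 \Lambda(u)q(u)=h_-(u)q(u-2\eta)+h_+(u)q(u+2\eta).
\end{equation}

\begin{lemma}\label{lem:unique}
There is $\varepsilon>0$ such that the following holds for every
irrational $\eta\in(0,\varepsilon)$. For any $\nu$ and any function
$\Lambda$, the solutions of \eqref{tq} in $\Theta_\nu$ form a space of
dimension at most one. Moreover $\dim\calS\le\dim\calH$.
\end{lemma}

\begin{proof}
Let $q_1,q_2\in\Theta_\nu$ be two solutions and put
\[
 W(u)=q_1(u+\eta)q_2(u-\eta)-q_1(u-\eta)q_2(u+\eta).
\]
Eliminating $\Lambda$ gives $h_+(u)W(u+\eta)=h_-(u)W(u-\eta)$. By
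\eqref{g-shift}, $g_{2l}^N$ satisfies the same equation. So the
meromorphic function $W/g_{2l}^N$ has the period $2\eta$, and it also has
the period $1$. For irrational real $\eta$ it must be constant:
\begin{equation}\label{wronskian}
 W(u)/2\eta=c\,g_{2l}(u)^N .
\end{equation}

Suppose that the first assertion fails along a sequence of irrational
$\eta\to0$. We may assume that $\nu$ is fixed. For each term choose
solutions $q_1,q_2$ which are orthonormal for a fixed scalar product on
$\Theta_\nu$. Along a subsequence they converge to an orthonormal pair,
again denoted by $q_1,q_2$. Since $g_{2l}(u)^N\to[u]^{2M}$, the constants
in \eqref{wronskian} converge too, and in the limit
\[
 q_1'q_2-q_1q_2'=c\,[u]^{2M}.
\]
Replace $q_1,q_2$ by a basis of their span with distinct orders of
vanishing $a<b$ at $u=0$. This only changes $c$. The left hand side now
vanishes at $0$ to order exactly $a+b-1$. But $b\le M$, so $a+b-1<2M$.
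This contradiction proves the first assertion.

By \eqref{commuting} there is a basis $e_1,e_2,\dots$ of $\calH$ in which
$\sfU_1$, $\sfU_3$ and all $T(u)$ are upper triangular. Let
$\calS_k\subset\calS$ consist of the solutions with values in the span of
$e_1,\dots,e_k$. The $k$-th coordinate of an element of $\calS_k$
satisfies \eqref{nuq} and \eqref{tq}, where $(-1)^{\nu_a}$ and
$\Lambda(u)$ are the $k$-th diagonal entries of $\sfU_a$ and $T(u)$. Hence
$\dim\calS_k/\calS_{k-1}\le1$, and $\dim\calS\le\dim\calH$.
\end{proof}

\subsection{The $Q$-operator and its commutation relations}
\label{subsec:Q}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:columns}, $Q(u)$ satisfies \eqref{TX} and \eqref{UX},
and $Q(u_0)=1$. Only \eqref{comm} remains.

Keep $u_0$ and the parameters $(x,\vec m)$ of the columns fixed, and let
$\eta$ vary. The determinant $D(\eta)$ of $Q_R(u_0)$ is entire and, by
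hypothesis, not identically zero. The commutators in \eqref{comm} are
holomorphic in $\eta$ on the connected set where $D(\eta)\neq0$. So it
suffices to prove \eqref{comm} for irrational $\eta\in(0,\varepsilon)$
with $D(\eta)\ne0$.

For such $\eta$, the injective map $\calH\to\calS$,
$\xi\mapsto Q(\cdot)\xi$, is onto by Lemma~\ref{lem:unique}. Thus
\[
 X(u)=Q(u)X(u_0)\qquad\text{for every }X\in\calS .
\]
Let $C\in\End\calH$ commute with $\sfU_1$, $\sfU_3$ and all $T(u)$. Then
$X(u)=CQ(u)\xi$ belongs to $\calS$ and $X(u_0)=C\xi$. Hence
$CQ(u)=Q(u)C$. By \eqref{commuting} we may take $C=T(v)$ and $C=\sfU_a$,
which gives the first two relations in \eqref{comm}. These in turn allow
us to take $C=Q(v)$, which gives the third.
\end{proof}

\section{The eigenvalue of the transfer matrix}
\label{sec:eig-val}

We call $(\Lambda,\nu)$ a \emph{joint eigenvalue} if some $\xi\ne0$
satisfies $T(u)\xi=\Lambda(u)\xi$ for all $u$ and
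$\sfU_a\xi=(-1)^{\nu_a}\xi$ for $a=1,3$. No diagonalisability is assumed
in this section.

\begin{theorem}\label{thm:sum}
Let $Q$ be a $Q$-operator and $(\Lambda,\nu)$ a joint eigenvalue. The
joint eigenspace contains a common eigenvector of all $Q(u)$, and the
eigenvalue $q(u)$ of any such vector is a non-zero solution of \eqref{tq}
in $\Theta_\nu$. Every non-zero $q\in\Theta_\nu$ can be written as
\begin{equation}\label{q(u)}
 q(u)=Ce^{\nu_1\pi iu}\prod_{j=1}^M[u-u_j],
\end{equation}
and its zeros obey the sum rule
\begin{equation}\label{sum-rule}
 \sum_{j=1}^Mu_j\equiv-\frac{\nu_1\tau}2+\frac{\nu_3}2
 \pmod{\Integer+\tau\Integer}.
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{comm} the $Q(u)$ preserve the joint eigenspace and commute, so
they have a common eigenvector in it. Its eigenvalue is non-zero because
$\det Q\not\equiv0$, and \eqref{TX}, \eqref{UX} give \eqref{tq},
\eqref{nuq}.

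Let $u_1,\dots,u_M$ represent the zeros of $q$. The function
$f(u)=q(u)/\prod_j[u-u_j]$ is entire and has no zeros, and
\[
 f(u+1)=(-1)^{\nu_1}f(u),\qquad
 f(u+\tau)=(-1)^{\nu_3}e^{-2\pi i\sum_ju_j}f(u).
\]
So $f'/f$ is entire and elliptic, hence constant. The first relation gives
$f(u)=Ce^{\pi i(\nu_1+2n)u}$ with $n\in\Integer$, and the second then
gives \eqref{sum-rule}. Replacing $u_1$ by $u_1+n\tau$ makes $n=0$.
\end{proof}

Substitution of \eqref{q(u)} into \eqref{tq} yields the eigenvalue
\[
\begin{split}
 \Lambda(u)={}&h_-(u)\,e^{-2\nu_1\pi i\eta}
 \prod_{j=1}^M\frac{[u-u_j-2\eta]}{[u-u_j]}\\
 &+h_+(u)\,e^{2\nu_1\pi i\eta}
 \prod_{j=1}^M\frac{[u-u_j+2\eta]}{[u-u_j]}.
\end{split}
\]
At $u=u_j$ we get $h_-(u_j)q(u_j-2\eta)+h_+(u_j)q(u_j+2\eta)=0$. When
$[2\eta]$ and the denominators below are non-zero, this is the Bethe
equation
\[
 \left(\frac{[u_j+2l\eta]}{[u_j-2l\eta]}\right)^N
 =e^{4\nu_1\pi i\eta}\prod_{k\ne j}
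 \frac{[u_j-u_k+2\eta]}{[u_j-u_k-2\eta]} .
\]
This completes the proof of the theorem of \cite{tak:16} and of its
application.

\section{Non-degeneracy of $Q_R$}
\label{sec:nondeg}

We now examine the hypothesis of Theorem~\ref{thm:main}, which is left
unproved in \cite{tak:16}. The columns used there are too few.

\begin{proposition}\label{prop:degenerate}
Let $N$ be even and $l\ge1$. If all columns have $m_j=\pm l$ for all $j$,
then $Q_R(u)$ is singular for all $u$ and $\eta$.
\end{proposition}

\begin{proof}
Fix $u$ and $\vec m$. Since $p_{-c}=p_c$, the vector $\Phi(u;x,\vec m)$ is
a product of $2M$ factors $p_{x+\mathrm{const}}(z_j)$. We have
$p_{c+1}=p_c$ and $p_{c+\tau}=e^{-2\pi i(2c+\tau)}p_c$. So all coordinates
of $\Phi$, as functions of $x$, lie in one space of theta functions of
order $4M$, which has dimension $4M$. Hence the vectors
$\Phi(u;x,\vec m)$, $x\in\Comp$, span a space of dimension at most $4M$.

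There are $\binom N{N/2}$ sequences $\vec m$, and
$\Phi(u;-x,-\vec m)=\Phi(u;x,\vec m)$. Therefore the rank of $Q_R(u)$ is
at most $2lN\binom N{N/2}$. We claim that this is less than
$\dim\calH=(2l+1)^N$. As $(2l+1)^N/2l$ increases with $l$, it is enough to
treat $l=1$. For $N=2$ the inequality reads $8<9$. When $N$ increases by
$2$, the left side is multiplied by $4(N+1)/N\le6$ and the right side by
$9$.
\end{proof}

The intermediate values of $m_j$ supply the missing vectors.

\begin{theorem}\label{thm:exist}
\begin{enumerate}
\item The columns and $u_0$ can be chosen so that $Q_R(u_0)$ is invertible
 for all $\eta$ outside a closed discrete subset of $\Comp\setminus\{0\}$.
\item For every $\eta\in\Comp$ and every joint eigenvalue $(\Lambda,\nu)$,
 equation \eqref{tq} has a non-zero solution in $\Theta_\nu$. It has the
 form \eqref{q(u)} and satisfies the sum rule.
\item If $\tau\in i\Real_{>0}$ and $\eta$ is real with $|\eta|<1/(4l)$,
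 then a $Q$-operator exists. This covers all parameters in \cite{tak:16}.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Since $\det Q_R(u_0)$ is entire in $\eta$, it suffices to find $u_0$
such that the vectors $\Phi(u_0;x,\vec m)$ span $\calH$ at $\eta=0$.

Let $E$ be the two-dimensional space $V$ for spin $\frac12$. It contains
all $p_c$, and comparison of zeros shows that $p_a,p_b$ form a basis when
$[a\pm b]\ne0$. Multiplication of functions $\Sym^{2l}E\to V$ is
injective, because binary forms split into linear factors. By dimension it
is bijective. Thus $SL(E)$ acts on $\calH$. As $2lN$ is even, $\calH$ is a
direct sum of modules $\Sym^{2J}E$ with integers $0\le J\le M$.

At $\eta=0$ we have
\[
 \Phi(u;x,\vec m)=\bigotimes_jp_a^{\,l+m_j}p_b^{\,l-m_j},\qquad
 a=\tfrac u2+x,\quad b=\tfrac u2-x .
\]
Suppose that $[u][2x]\ne0$. As $\vec m$ varies, these vectors span the
weight zero subspace of $\calH$ for the torus which is diagonal in the
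basis $p_a,p_b$. This subspace contains the vector $(p_ap_b)^J$ of each
summand.

Choose $2M+1$ points $x$ with $[2x]\ne0$ and with the $p_x$ pairwise
non-proportional. At $u=0$ the vectors $(p_ap_b)^J=p_x^{2J}$ span
$\Sym^{2J}E$, by the Vandermonde determinant. By continuity they still
span it at any sufficiently small $u=u_0\ne0$. This proves (1).

(2) By (1) and Theorem~\ref{thm:main}, there are $\eta_n\to\eta$ at which
a $Q$-operator exists. Fix scalar products on $\calH$ and on the
$\Theta_\nu$. For each $n$ choose an orthonormal basis of $\calH$ in which
$\sfU_1$, $\sfU_3$ and all $T(u)$, $Q(u)$ are upper triangular. The $k$-th
diagonal entry of $Q(u)$ is a non-zero solution of \eqref{nuq} and
\eqref{tq}, with the $k$-th diagonal entries of $\sfU_a$ and $T(u)$ as
coefficients. Rescale it to have norm $1$.

Along a subsequence the signs are constant, and the bases and the rescaled
solutions converge. The limit basis makes $\sfU_a$ and $T(u)$ triangular
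at $\eta$, and each diagonal position comes with a solution of norm $1$.
Every joint eigenvalue occurs on the diagonal, as one sees from the last
non-zero coordinate of an eigenvector. Theorem~\ref{thm:sum} gives
\eqref{q(u)} and \eqref{sum-rule}.

(3) The case $\eta=0$ follows from (1). Otherwise, by \eqref{T*} and
\eqref{commuting}, the $T(u)$ are normal operators for a positive definite
form. So $\calH$ is the direct sum of the joint eigenspaces. Let $Q(u)$
act on each of them as multiplication by a solution $q(u)$ given by (2).
\end{proof}

\section{Concluding comments and remarks}
\label{sec:conclusion}

\begin{itemize}
\item Uniqueness is claimed only for small irrational $\eta$. It is the
 commutation relations, not uniqueness, that we continue to other values.
\item For $l=\frac12$ our columns are Baxter's, so
 Theorem~\ref{thm:exist}~(1) proves his non-degeneracy assumption for
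 generic $\eta$. For any $l$, the interval of $\eta$ in \cite{tak:16}
 contains at most finitely many exceptional values. At these our
 $Q$-operator is defined through its spectrum, and we do not know whether
 it has the form $Q_R(u)Q_R(u_0)^{-1}$.
\item Theorem~\ref{thm:exist}~(2) says that every eigenvalue comes from a
 solution of \eqref{tq}. We do not decide which solutions give
 eigenvalues. For $l=\frac12$ and generic $\eta$, a criterion is
 conjectured, and a proof announced, in \cite{jlmt:26}.
\item The case $Nl\notin\Integer$ is not covered, since no sequence
 $\vec m$ then has sum zero.
\end{itemize}

\appendix
\section{Sklyanin algebra}
\label{app:sklyanin}

Write $(\vartheta_0,\vartheta_1,\vartheta_2,\vartheta_3)
=(\theta_{11},\theta_{10},\theta_{00},\theta_{01})$. Sklyanin's generators
\cite{skl:82}, \cite{skl:83} act on $V$ by
\[
 (S^af)(z)=\frac{s_a(z-l\eta)f(z+\eta)-s_a(-z-l\eta)f(z-\eta)}{[2z]},
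\]
where $s_a(z)=i^{\delta_{a,2}}\vartheta_a(\eta)\vartheta_a(2z)$. His
$L$-operator is $\sum_{a=0}^3W_a(u)S^a\otimes\sigma^a$ with
$W_a(u)=\vartheta_a(u)/\vartheta_a(\eta)$. The factors $\vartheta_a(\eta)$
cancel, and what remains is \eqref{def:L}.

The $RLL$-relation with Baxter's $R$-matrix gives $[T(u),T(v)]=0$. The
operators $U_a$ of \cite{skl:83} satisfy
\[
 U_a^2=(-1)^{2l},\qquad U_1U_3=(-1)^{2l}U_3U_1,\qquad
 U_a^{-1}L(u)U_a=\sigma^aL(u)\sigma^a .
\]
As $2lN$ is even, the rest of \eqref{commuting} follows
(cf.\ \cite[\S1.4]{tak:95}). All these identities are analytic in the
parameters and so hold for all $\eta$ and $\tau$.

The next fact is used only in Theorem~\ref{thm:exist}~(3). For
$\tau\in i\Real_{>0}$ and real $\eta$ with $|\eta|<1/(4l)$, there is a
positive definite Hermitian form on $V$ for which all $S^a$ are
self-adjoint. For $|\eta|<\frac1{2(2l+1)}$ this is due to Sklyanin
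\cite{skl:83}. For the larger interval, obtained by continuation in
$\eta$, see \cite[Corollary~3.2, Proposition~3.5]{ros:04}. Let $\eta\ne0$
lie in this interval. The complex conjugate of the matrix $W_a(u)\sigma^a$
is $-\sigma^2\bigl(W_a(-\bar u)\sigma^a\bigr)\sigma^2$, so expanding the
trace gives, as in \cite{tak:16}, \cite{tak:18},
\begin{equation}\label{T*}
 T(u)^*=(-1)^NT(-\bar u).
\end{equation}

\end{document}
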